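\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Del}{\mathrm{Del}}

\title{Optimal Spanners of Additively Weighted\\ Point Sets and Planar Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each of $n$ points $p_i$ a real weight $r_i$, and measure distances by
$\max\{0,|p_ip_j|-r_i-r_j\}$. Bose, Carmi and Couture constructed
$(1+\eps)$-spanners of linear size when the weighted points are disjoint disks
in the plane, and asked what happens for overlapping disks and negative
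weights. We determine the optimal number of edges, up to a constant factor, for
arbitrary real weights, every spanning ratio and every fixed dimension
$D\geq2$. With $m$ negative weights it is
$\Theta(\min\{n^2,n/\eps^{D-1}\}+m^2)$ for ratio $1+\eps<2$, and
$\Theta(n+m\log(2+\min\{m,1/\eps\}))$ for ratio $2+\eps\geq2$. Without negative
weights, even the optimal leading constant is the same as for unweighted
points. For disks this gives $(\pi+o(1))n/\eps$ edges, half of the best
previous bound. Finally, any $n$ compact connected sets in the plane have a
$(1+\eps)$-spanner with $O(n/\eps)$ edges, whatever their shapes, and this is
optimal.
\end{abstract}

\section{Introduction}

A spanning subgraph of a weighted graph is a \emph{$t$-spanner} if it stretches
no shortest-path distance by a factor larger than $t$. The least such $t$ is
its \emph{spanning ratio}. For the complete Euclidean graph on $n$ points of
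$\R^D$, the trade-off between spanning ratio and size is known:
$O(n/\eps^{D-1})$ edges suffice for ratio $1+\eps$~\cite{NS}, and this order
cannot be improved~\cite{LS}.

Bose, Carmi and Couture~\cite{BCC} posed the spanner problem for points $p_i$
that carry real weights $r_i$, where the edge $(i,j)$ has length
$|p_ip_j|-r_i-r_j$. They treated the case of disjoint disks in the plane, for
which they gave a $(1+\eps)$-spanner of linear size and a planar spanner with
the spanning ratio of the Delaunay triangulation. They left open whether such
results hold for overlapping disks or for negative weights.

We solve the problem with no hypothesis on the weights. An edge whose length
would be negative is given length zero. If $m$ of the $n$ weights may be
negative, the worst-case size of a sparsest $t$-spanner in $\R^D$ is
\begin{equation}\label{eq-main}
\begin{cases}
\Theta\bigl(\min\{n^2,\;n/(t-1)^{D-1}\}+m^2\bigr) & \text{if } 1<t<2,\\[2pt]
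\Theta\bigl(n+m\log(2+\min\{m,\;1/(t-2)\})\bigr) & \text{if } t\geq2.
\end{cases}
\end{equation}
Here $1/0=\infty$, and the constants depend only on $D$
(Theorem~\ref{thm-main}).

When no weight is negative we prove more. A spanner of the centers becomes a
spanner of the balls, with almost the same $\eps$, after adding a lower-order
number of edges. Thus balls and points have the same optimal leading constant.
In the plane we obtain $(\pi/\eps+O(1/\sqrt\eps))n$ edges for arbitrary disks
(Corollary~\ref{cor-balls}). The best earlier bound, due to Smid~\cite{Smid},
is $(2\pi/\eps)n$ and is for disjoint disks.

In the plane, the sites need not be disks either. Any $n$ compact connected
sets have a $(1+\eps)$-spanner with $(3\pi/\eps+O(1))n$ edges
(Theorem~\ref{thm-regions}). We also extend the planar spanner of~\cite{BCC} to
disjoint sets of any shape, to overlapping disks and, with a larger constant,
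to arbitrary real weights.

\subsection{Motivations}

A positive weight models a node that occupies an area inside which travel is
free. A negative weight models a delay that is paid whenever a node is entered
or left. Both interpretations come from the wireless networks discussed
in~\cite{BCC}. A network may contain nodes of both kinds, and its free areas
need be neither round nor disjoint. Our bounds show which of these features
make sparse networks harder to build: overlap does not, shape in the plane does
not, and delays do.

\subsection{Paper Organization}

Section~\ref{sec-related} discusses earlier work and Section~\ref{sec-def}
fixes notation. Section~\ref{sec-balls} reduces balls to points, and
Section~\ref{sec-neg} treats negative weights. Section~\ref{sec-lower} gives
the lower bounds and proves~\eqref{eq-main}. Section~\ref{sec-regions} deals
with arbitrary shapes and planar spanners. Open questions are listed in
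Section~\ref{sec-concl}.

\section{Related Work}\label{sec-related}

The spanner of Bose, Carmi and Couture is a variant of the Yao
graph~\cite{Yao}. Smid~\cite{Smid} bounds its size by $(8\pi/\eps)n$ and gives
another variant with $(2\pi/\eps)n$ edges. Our construction also uses cones,
and each ball looks only at larger balls. That idea is due to earlier work on
disks; see F\"urer and Kasiviswanathan~\cite{FK} and Smid~\cite{Smid}. What is
new is that the pairs for which the radii matter can be served, without any
loss, by cones much wider than $\eps$.

The case in which all weights are negative was studied by Abam, de~Berg,
Farshi, Gudmundsson and Smid~\cite{ABFGS}. They obtained ratio $5+\eps$ with
$O(n)$ edges and ratio $2+\eps$ with $O(n\log n)$ edges, and showed that ratios
below $2$ may need $\Omega(n^2)$ edges. Abam, de~Berg and Rezaei
Seraji~\cite{ABS} reached ratio $2+\eps$ with
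$(2+1/\eps)^{O(D\log(1/\eps))}n$ edges. For the more general problem of points
on a terrain, which covers $D=2$, Bhore et al.~\cite{Bhore} gave
$\widetilde O(n/\eps^6)$ edges. We reduce the dependence on $\eps$ to the
optimal $\log(1/\eps)$. For ratio exactly $2$ on a line, de~Berg, van~Kreveld
and Staals~\cite{BKS} gave $O(n\log n)$ edges, and the comb example
of~\cite{Bhore} gives a matching lower bound. We borrow from~\cite{ABFGS,ABS}
the greedy clustering in order of weight, and from~\cite{ABFGS} the use of
semi-separated pairs for this problem.

For $n$ non-overlapping convex regions of zero cost, Gudmundsson, Huang,
van~Renssen and Wong~\cite{GHRW} approximate distances within $1+\eps$ by a
graph of size $O(n/\eps^2)$, which they build in near-linear time. For
non-convex polygons their size depends on the number of polygon vertices. Our
$O(n/\eps)$ bound rests on the relation between $\theta$-graphs and Delaunay
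graphs defined by triangles, which Bonichon et al.~\cite{BGHI} established for
points and six cones.

Let $\tau$ be the supremum of the spanning ratios of Delaunay triangulations of
planar point sets. Xia~\cite{Xia} proved $\tau\leq1.998$. Mo, Cheng and
Ding~\cite{MCD} improved this to $1.5949$, and the preprint~\cite{Ram} reports
the exact value. As in~\cite{BCC}, our planar spanners are stated in terms of
$\tau$.

\section{Definitions and Notation}\label{sec-def}

The dimension $D\geq2$ is fixed, and $x^+$ stands for $\max\{x,0\}$.

\begin{definition}
A \emph{weighted point set} consists of \emph{sites} $1,\dots,n$ with distinct
centers $p_i\in\R^D$ and weights $r_i\in\R$. The \emph{additive distance} is
\[
d(i,j)=(|p_ip_j|-r_i-r_j)^+\quad(i\neq j),\qquad d(i,i)=0 .
\]
A site with $r_i\geq0$ is a \emph{ball}. A site with $r_i<0$ is
\emph{negative}, and its \emph{toll} is $w(i)=-r_i$.
\end{definition}

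We identify a ball with the closed Euclidean ball of center $p_i$ and radius
$r_i$. For two balls, $d$ is then the distance between the two sets. In a graph
on the sites, edges have length $d$, and $\delta$ denotes shortest-path
distance. By concatenating paths, the graph is a $t$-spanner of the complete
graph if and only if $\delta(i,j)\leq t\,d(i,j)$ for all $i,j$.

\begin{problem}
Determine the least number $S(n,m,t)$ such that every weighted set of $n$
points in $\R^D$, with at most $m$ negative sites, has a $t$-spanner with at
most $S(n,m,t)$ edges.
\end{problem}

For $0<\sigma\leq1$, a \emph{$\sigma$-cone} is a cone with apex at the origin
in which any two unit vectors are at distance at most $\sigma$. One can cover
$\R^D$ with $O(\sigma^{1-D})$ such cones. In the plane, a cone of angle
$\sigma$ is a $\sigma$-cone. If $u,v$ are unit vectors in a $\sigma$-cone and
$0\leq x\leq y$, then
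\begin{equation}\label{eq-cone}
|xu-yv|\leq|xu-xv|+(y-x)\leq y-(1-\sigma)x .
\end{equation}
We recall the standard bound for unweighted points.

\begin{lemma}\label{lem-points}
For $0<\eps\leq1$, any $n$ points in $\R^D$ have a $(1+\eps)$-spanner with
$O(n/\eps^{D-1})$ edges. In the plane, $\lceil\pi(1+1/\eps)\rceil n$ edges
suffice.
\end{lemma}
\begin{proof}
Let $\sigma=\eps/(1+\eps)$ and cover a closed half-space by $\sigma$-cones. For
every point $p$ and cone $C$, join $p$ to a nearest other point in $p+C$. Any
two points can be named $p,q$ so that $q\in p+C$ for one of the cones. If $c$
is the chosen neighbor, then $|cq|\leq|pq|-|pc|/(1+\eps)$ by~\eqref{eq-cone}.
Induction on $|pq|$ gives
$\delta(p,q)\leq|pc|+(1+\eps)|cq|\leq(1+\eps)|pq|$.
\end{proof}

\section{The Yao Graph of Close Pairs}\label{sec-balls}

In this section all sites are balls, and they may overlap. We number them so
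that $r_1\geq\dots\geq r_n\geq0$, and we fix $0<\eta\leq1$.

\begin{definition}
A pair $j<i$ is \emph{close} if $\eta\,d(i,j)\leq2r_j$. Cover $\R^D$ by
$(\eta/2)$-cones. For each ball $i$ and cone $C$, consider the balls $j<i$ that
form a close pair with $i$ and have $p_j\in p_i+C$. If there are any, join $i$
to one that minimizes $|p_ip_j|-r_j$. The resulting graph is $Y_\eta$.
\end{definition}

The graph $Y_\eta$ has $O(n/\eta^{D-1})$ edges, and at most
$\lceil4\pi/\eta\rceil n$ in the plane.

\begin{lemma}\label{lem-cone}
Let $o$ be a point, $C$ a $\sigma$-cone, and $l,j$ balls with centers in $o+C$.
Put $a_h=|op_h|-r_h$ for $h\in\{l,j\}$, and suppose that $a_l\leq a_j$. If
$0\leq\rho\leq\min\{r_l,r_j\}$ and $x_h=(a_h+\rho)^+$, then
\[
d(l,j)\leq\bigl(x_j-(1-\sigma)x_l-2\rho\bigr)^+ .
\]
\end{lemma}
\begin{proof}
Since $0\leq x_h\leq|op_h|$, the segment $op_h$ has a point $q_h$ at distance
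$x_h$ from $o$. It satisfies $|q_hp_h|\leq r_h-\rho$. Hence
$|p_lp_j|-r_l-r_j\leq|q_lq_j|-2\rho$. Now apply~\eqref{eq-cone}, using
$x_l\leq x_j$.
\end{proof}

For a close pair, the first step in $Y_\eta$ costs nothing extra.

\begin{lemma}\label{lem-close}
If $j<i$ is a close pair, then $Y_\eta$ has an edge $(i,l)$ with $l<i$ and
$d(i,l)+d(l,j)\leq d(i,j)$.
\end{lemma}
\begin{proof}
Let $l$ be the neighbor chosen by $i$ in a cone that contains $p_j-p_i$. We use
Lemma~\ref{lem-cone} with $o=p_i$, $\sigma=\eta/2$ and
$\rho=\min\{r_l,r_j\}\geq r_i$. If $d(i,l)=0$, then
\[
d(l,j)\leq(x_j-2\rho)^+=(a_j-\rho)^+\leq(a_j-r_i)^+=d(i,j).
\]
Otherwise $0<d(i,l)\leq d(i,j)$, and $x_h=d(i,h)+r_i+\rho$ for $h\in\{l,j\}$.
Both $l$ and $j$ form close pairs with $i$, so $\eta\,d(i,l)\leq2\rho$.
Therefore $\sigma x_l\leq\rho+\eta\rho\leq2\rho$, and
$d(l,j)\leq x_j-x_l=d(i,j)-d(i,l)$.
\end{proof}

The other pairs will use a spanner of the centers. Call a ball \emph{maximal}
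if no other ball of the set contains it.

\begin{lemma}\label{lem-path}
Let $i_0,\dots,i_s$ be a path of maximal balls, and let $L$ be the Euclidean
length of the polygonal path through their centers. Its additive length is at
most $(L-r_{i_0}-r_{i_s})^+$.
\end{lemma}
\begin{proof}
Let $z_h$ be the Euclidean length of the first $h$ edges, and put
$\alpha_h=z_h-r_{i_h}$ and $\beta_h=z_h+r_{i_h}$. By maximality,
$|r_{i_h}-r_{i_{h+1}}|\leq z_{h+1}-z_h$, so both sequences are nondecreasing.
The number $d(i_h,i_{h+1})$ is the length of the possibly empty interval
$(\beta_h,\alpha_{h+1})$. These intervals are pairwise disjoint, because
$\alpha_{h+1}\leq\beta_{h+1}\leq\beta_{h'}$ for $h<h'$. All of them lie in
$(\beta_0,\alpha_s)$.
\end{proof}

\begin{theorem}\label{thm-transfer}
Let $G$ be any Euclidean $(1+\eps)$-spanner of the centers of the maximal
balls. Then $G\cup Y_\eta$ is a $t$-spanner of all the balls, where
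$t=1+(1+\eta)\eps$.
\end{theorem}
\begin{proof}
Pairs with $d(i,j)=0$ are close. By Lemma~\ref{lem-close} and induction on
$i+j$, they satisfy $\delta(i,j)=0$. We now prove $\delta(i,j)\leq t\,d(i,j)$
for all $j<i$, again by induction on $i+j$.

\textbf{Case 1: the pair is close.} With $l$ as in Lemma~\ref{lem-close},
$\delta(i,j)\leq d(i,l)+t\,d(l,j)\leq t\,d(i,j)$.

\textbf{Case 2: one of the balls is not maximal.} Let $i^*$ and $j^*$ be
maximal balls containing $i$ and $j$. Then $i^*+j^*<i+j$,
$\delta(i,i^*)=\delta(j,j^*)=0$ and $d(i^*,j^*)\leq d(i,j)$. Either $i^*=j^*$
or the induction hypothesis applies.

\textbf{Case 3: both balls are maximal and the pair is not close.} Now
$r_i+r_j\leq2r_j<\eta\,d(i,j)$. Applying Lemma~\ref{lem-path} to a shortest
Euclidean path in $G$ gives
\[
\delta(i,j)\leq(1+\eps)|p_ip_j|-r_i-r_j=(1+\eps)d(i,j)+\eps(r_i+r_j)
\leq t\,d(i,j).\qedhere
\]
\end{proof}

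Let $f(n,\eps)$ be the worst-case size of a sparsest $(1+\eps)$-spanner of at
most $n$ points in $\R^D$. Let $g(n,\eps)$ be the same quantity for balls.

\begin{corollary}\label{cor-balls}
For $0<\eps\leq1$,
\[
f(n,\eps)\leq g(n,\eps)\leq f\Bigl(n,\frac{\eps}{1+\sqrt\eps}\Bigr)
+O\Bigl(\frac{n}{\eps^{(D-1)/2}}\Bigr).
\]
Hence $g(n,\eps)=O(n/\eps^{D-1})$, and the leading constant
$\limsup_{\eps\to0}\sup_n\eps^{D-1}g(n,\eps)/n$ equals that of $f$. Any $n$
disks in the plane have a $(1+\eps)$-spanner with at most
$(\pi/\eps+5\pi/\sqrt\eps+6)\,n$ edges.
\end{corollary}
\begin{proof}
Points are balls of radius zero, so $f\leq g$. For the upper bound, use
Theorem~\ref{thm-transfer} with $\eta=\sqrt\eps$ and a spanner $G$ of ratio
$1+\eps/(1+\eta)$. The rest follows from Lemma~\ref{lem-points}. In the plane,
the two graphs have at most $(\pi/\eps+\pi/\sqrt\eps+\pi+1)n$ and
$(4\pi/\sqrt\eps+1)n$ edges.
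\end{proof}

\section{Negative Weights}\label{sec-neg}

We first show that pairs made of a negative site and a ball are inexpensive.

\begin{lemma}\label{lem-mixed}
Let $1<t\leq2$, and let a $t$-spanner of the balls be given. By adding
$O(1/(t-1)^{D-1})$ edges per negative site, one can ensure that
$\delta(i,j)\leq t\,d(i,j)$ for every negative site $i$ and every ball $j$.
\end{lemma}
\begin{proof}
Let $\sigma=1-1/t$ and cover $\R^D$ by $\sigma$-cones. Fix a negative site $i$
with toll $w$, and put $a_h=|p_ip_h|-r_h$. For each cone $C$, join $i$ to a
ball that minimizes $a_h$ among those with center in $p_i+C$. Given $j$, let
$l$ be the ball chosen in a cone that contains $p_j-p_i$.
Lemma~\ref{lem-cone} with $\rho=0$ gives $t\,d(l,j)\leq ta_j^+-a_l^+$. The
function $a\mapsto(a+w)^+-a^+$ is nondecreasing, so
\[
\delta(i,j)\leq(a_l+w)^+-a_l^++ta_j^+\leq(a_j+w)^++(t-1)a_j^+
\leq t\,d(i,j).\qedhere
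\]
\end{proof}

In the rest of this section all sites are negative. We identify them with their
centers, so that $d(p,q)=w(p)+|pq|+w(q)$ for $p\neq q$. The next construction
uses nets, as spanners of doubling metrics do~\cite{GGN,HM}. The nets are built
in order of toll, and each site is attached to them at only $O(\log(2/\eps))$
scales. Its number of edges at each scale does not depend on $\eps$.

\begin{theorem}\label{thm-eps}
For $0<\eps\leq1$, any $m$ negative sites have a $(2+\eps)$-spanner with
$O(m\log(2/\eps))$ edges. This holds in $\R^D$ and, more generally, in any
metric space of bounded doubling dimension.
\end{theorem}
\begin{proof}
Order the sites by nondecreasing toll. The spanner has two kinds of edges.

\emph{Net edges.} For each $s=2^h$, $h\in\mathbb Z$, scan the sites in order
and put a site in $N_s$ if it is farther than $s$ from all sites already in
$N_s$. Every site $p$ then has a representative $x\in N_s$ with $|px|\leq s$
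that is equal to $p$ or earlier than $p$. For every site $q$ and every such $s$
with
\[
\eps\,w(q)/12\leq s\leq312\,w(q),
\]
join $q$ to all other sites $x\in N_s$ with $|qx|\leq1250s$. By packing, there
are $O(1)$ of them for each $s$. This gives $O(m\log(2/\eps))$ edges.

\emph{Cluster edges.} Scan the sites in order. If an earlier \emph{leader}
$\hat q$ satisfies $|q\hat q|\leq4w(q)$, join $q$ to one such leader. Otherwise
make $q$ a leader and put $\hat q=q$. In both cases $d(q,\hat q)\leq6w(q)$. Two
distinct leaders $x,y$ have $|xy|>4\max\{w(x),w(y)\}$, so
$d(x,y)\leq\frac32|xy|$. Add a $\frac76$-spanner of the leaders for the
unweighted metric. It has $O(m)$ edges, by Lemma~\ref{lem-points} or, in a
doubling metric, by~\cite{GGN,HM}.

Let $t=2+\eps$, let $p$ be earlier than $q$, and write $W=w(q)$ and
$\ell=|pq|$. We prove $\delta(p,q)\leq t\,d(p,q)$ by induction on the position
of $q$.

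\textbf{Case 1: $\ell\geq104W$.} Going through $\hat p$ and $\hat q$, we get
\[
\delta(p,q)\leq12W+\tfrac74(\ell+8W)=26W+\tfrac74\ell\leq2\ell .
\]

\textbf{Case 2: $\ell<104W$ and $w(p)\geq W/6$.} Put $M=\max\{\ell,\eps W\}$
and choose $s$ with $M/4<s\leq M/2$. Then $\eps W/4<s\leq52W\leq312\,w(p)$, so
both $p$ and $q$ use this scale. Let $x$ represent $p$ in $N_s$. Since
$|qx|\leq\ell+s\leq5s$, both sites are equal or adjacent to $x$. Using
$w(x)\leq w(p)\leq W$, we obtain
\[
\delta(p,q)\leq w(p)+W+2w(x)+\ell+2s\leq2\,d(p,q)+\eps W\leq t\,d(p,q).
\]

\textbf{Case 3: $\ell<104W$ and $w(p)<W/6$.} Choose $s$ with $W/12<s\leq W/6$,
and let $x$ represent $p$ in $N_s$. Then $|qx|\leq\ell+s<1250s$, so $(q,x)$ is
an edge. Either $x=p$ or the induction hypothesis applies to $x$ and $p$. Since
$s+w(x)\leq W/3$,
\begin{align*}
\delta(p,q)&\leq\bigl(W+\ell+s+w(x)\bigr)+t\bigl(w(x)+s+w(p)\bigr)\\
&\leq\Bigl(1+\frac{t+1}3\Bigr)W+\ell+t\,w(p).
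\end{align*}
This is at most $t\,d(p,q)$ because $t\geq2$.
\end{proof}

For very small $\eps$ we use a \emph{semi-separated pair decomposition}. For
any $m$ points in $\R^D$ there is a family of pairs $(A,B)$ of disjoint
nonempty subsets with the following properties~\cite{ABFG,AH}:
\begin{enumerate}
\item any two distinct points lie on opposite sides of some pair;
\item $|ab|\geq6\,\mathrm{diam}(A)$ for all $a\in A$ and $b\in B$; and
\item the sum of $|A|+|B|$ over all pairs is $O(m\log m)$.
\end{enumerate}

\begin{lemma}\label{lem-two}
Any $m$ negative sites in $\R^D$ have a $2$-spanner with $O(m\log m)$ edges.
\end{lemma}
\begin{proof}
Cover $\R^D$ by $O(1)$ $1$-cones. For each pair $(A,B)$, let $a$ be a site of
smallest toll in $A$. For each cone $C$ such that $a+C$ meets $B$, choose a
site $b\in B\cap(a+C)$ that minimizes $w(b)+|ab|$. Join $a$ and each chosen $b$
to all other sites of $A\cup B$. This gives $O(m\log m)$ edges.

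Let $p\in A$, $q\in B$ and $\Delta=\mathrm{diam}(A)$. Let $b$ be the site
chosen in a cone that contains $q-a$. By~\eqref{eq-cone} and property~2,
\[
|bq|\leq\max\{|ab|,|aq|\}\leq|ab|+|aq|-6\Delta .
\]
The routes from $p$ to $q$ through $a$ and through $b$ therefore have lengths
\begin{align*}
L_a&\leq w(p)+w(q)+2w(a)+\Delta+|aq|\leq3w(p)+w(q)+|aq|+\Delta,\\
L_b&\leq w(p)+w(q)+2\bigl(w(b)+|ab|\bigr)+|aq|-5\Delta\\
&\leq w(p)+3w(q)+3|aq|-5\Delta .
\end{align*}
Thus $L_a+L_b\leq4(w(p)+w(q)+|aq|-\Delta)\leq4\,d(p,q)$, and the shorter route
has length at most $2\,d(p,q)$.
\end{proof}

Unlike Theorem~\ref{thm-eps}, this lemma fails in doubling metrics. For
distinct $i,j\in\{1,\dots,m\}$, let $e_{ij}=(i+j)\bmod2$ and
$|ij|=2^i+2^j-e_{ij}$. This is a metric, and it is doubling because it is
within a constant factor of $|2^i-2^j|$. The tolls $w(i)=2^{m+1}-2^i$ give
$d(i,j)=M-e_{ij}$, where $M=2^{m+2}$. If $i+j$ is odd, every path from $i$ to
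$j$ with more than one edge has length at least $2M-1>2\,d(i,j)$. A $2$-spanner
therefore needs $\lfloor m^2/4\rfloor$ edges.

\section{Lower Bounds and the Optimal Trade-off}\label{sec-lower}

In the next lemma, the first bound is due to Le and Solomon~\cite{LS} and the
second to Abam et al.~\cite{ABFGS}. The third adapts the comb of Bhore et
al.~\cite{Bhore} to ratios above $2$. We give proofs because we need the whole
range of the parameters.

\begin{lemma}\label{lem-lower}
Let $n\geq2$ and $0\leq m\leq n$.
\begin{enumerate}
\item If $0<\eps<1$, then $S(n,m,1+\eps)=\Omega(\min\{n^2,n/\eps^{D-1}\})$.
\item If $1<t<2$, then $S(n,m,t)\geq\binom m2$.
\item If $\eps\geq0$ and $N=\lfloor\min\{m,1/\eps\}\rfloor\geq3$, then
$S(n,m,2+\eps)=\Omega(m\log N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each example, unused sites have weight zero. They, and different copies of
a configuration, are placed so far apart that no short path between two sites
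of a copy leaves that copy.

(1) A grid in $\R^{D-1}$ provides $\Omega(\eps^{1-D})$ points with mutual
distances at least $4\eps$ and diameter at most $1/2$. Let $X$ consist of all
of them, or of $\lfloor n/2\rfloor$ of them if that is fewer. Take the
unweighted points $X\times\{0,1\}$. Let $a,b$ lie in different layers and let
$c$ be a third point, say in the layer of $a$. The function $\sqrt{1+z^2}$ is
$\frac12$-Lipschitz on $[0,\frac12]$, so $|cb|\geq|ab|-|ac|/2$. Hence
$|ac|+|cb|\geq|ab|+2\eps>(1+\eps)|ab|$, and all $|X|^2$ edges between the
layers are needed. Take $\lfloor n/(2|X|)\rfloor$ copies.

(2) Place $m$ sites of toll $1$ in a set of diameter less than $4/t-2$. A path
with more than one edge has length at least $4$, which exceeds $t$ times the
distance between any two of the sites.

(3) Place sites of toll $N$ at the points $1,\dots,N$ of a line. Two sites at
Euclidean distance $\ell<N$ must be joined by a path of length at most
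$(2+\eps)(2N+\ell)\leq4N+2\ell+3$. A path with three or more edges has length
at least $6N+\ell$, which is too long. A path with two edges must have
Euclidean length at most $2\ell+3\leq5\ell$. So one of the two sites is
incident to an edge of Euclidean length in $[\ell/2,5\ell]$.

For an integer $1\leq\ell\leq N/2$, there are at least $N/4$ disjoint pairs at
distance $\ell$. Hence there are at least $N/8$ such edges. The intervals
$[\ell/2,5\ell]$ are disjoint for $\ell=1,11,11^2,\dots$, so the spanner has
$\Omega(N\log N)$ edges. Take $\lfloor m/N\rfloor$ copies.
\end{proof}

The inequalities that force the edges in (1) are strict. That bound therefore
also holds for disjoint balls of small positive radius.

\begin{theorem}\label{thm-main}
For all $n\geq2$, $0\leq m\leq n$ and $t>1$, the number $S(n,m,t)$ is given
by~\eqref{eq-main}, with constants that depend only on $D$.
\end{theorem}
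\begin{proof}
The lower bounds follow from Lemma~\ref{lem-lower} and from the fact that a
spanner has at least $n-1$ edges.

For $1<t<2$, take the spanner of the balls from Corollary~\ref{cor-balls}, the
edges of Lemma~\ref{lem-mixed}, and all edges between negative sites. This is a
$t$-spanner with $O(n/(t-1)^{D-1}+m^2)$ edges, and it has fewer than $n^2$
edges in any case.

For $t\geq2$, Corollary~\ref{cor-balls} and Lemma~\ref{lem-mixed} give ratio
$2$ with $O(n)$ edges for all pairs that contain a ball. On the negative sites,
use Lemma~\ref{lem-two} if $m\leq1/(t-2)$. Otherwise use Theorem~\ref{thm-eps}
with $\eps=\min\{1,t-2\}$.
\end{proof}

\section{Delaunay Graphs of Regions}\label{sec-regions}

A \emph{region} is a nonempty compact connected subset of the plane. For two
regions, $d(A,B)$ is the minimum of $|ab|$ over $a\in A$ and $b\in B$. Spanners
of a finite family $\cA$ of regions are defined with these edge lengths. One
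region may need many edges in the same direction, so we do not count edges
region by region. Instead, we show that the edges needed for each direction
form a planar graph.

\begin{definition}
Let $\cA$ consist of pairwise disjoint regions, and let $K$ be a compact convex
set with nonempty interior. The graph $\Del_K(\cA)$ has an edge $(A,B)$ if some
homothet $x+\lambda K$, $\lambda>0$, meets $A$ and $B$ and no other region.
\end{definition}

Planarity statements of the following kind are standard. We give a proof that
needs no regularity of the regions.

\begin{lemma}\label{lem-planar}
The graph $\Del_K(\cA)$ is planar.
\end{lemma}
\begin{proof}
We may assume that the origin is interior to $K$. Let $f_A(x)$ be the least
$\lambda\geq0$ such that $x+\lambda K$ meets $A$. This is a continuous function
that vanishes exactly on $A$. The set
\[
U_{AB}=\bigl\{x:\min\{f_A(x),f_B(x)\}<f_F(x)
\text{ for all }F\in\cA\setminus\{A,B\}\bigr\}
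\]
is open, contains $A\cup B$, and misses all other regions. If $A,B,A',B'$ are
distinct, then $U_{AB}\cap U_{A'B'}=\emptyset$.

Suppose that $x+\lambda K$ witnesses the edge $(A,B)$ and contains $a\in A$ and
$b\in B$. For $0\leq u\leq1$, put $y=a+u(x-a)$. The set $y+u\lambda K$ contains
$a$ and lies in $x+\lambda K$. Hence $f_A(y)\leq u\lambda<f_F(y)$ for
$F\neq A,B$. So the segment $ax$ lies in $U_{AB}$, and likewise the segment
$xb$. Since $A$ and $B$ are connected, they lie in one component of $U_{AB}$.

Choose a point in each region, and draw each edge $(A,B)$ as a polygonal arc in
$U_{AB}$, in general position. Edges without a common endpoint do not cross. By
the Hanani--Tutte theorem~\cite{Tutte}, a graph is planar if it has a drawing
in which every two such edges cross an even number of times.
\end{proof}

\begin{theorem}\label{thm-regions}
Let $k\geq5$ be an integer, $\theta=\pi/k$ and $t=1/(\cos\theta-\sin\theta)$.
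Any $n$ regions, disjoint or not, have a $t$-spanner with at most $3kn$ edges.
In particular, for $0<\eps\leq1$ they have a $(1+\eps)$-spanner with
$(3\pi/\eps+O(1))n$ edges.
\end{theorem}
\begin{proof}
Suppose first that the regions are pairwise disjoint. Cover the closed upper
half-plane by closed cones $C_1,\dots,C_k$ of angle $\theta$. For each pair of
regions, fix a closest pair of points $a\in A$, $b\in B$ and an index $h$, with
the names chosen so that $b\in a+C_h$. Let $Z_{AB}$ be the set of points of
$a+C_h$ that lie in a region other than $A$. It is compact, and it contains $b$
but not $a$.

For all but countably many unit vectors $v$, the function
$\langle\cdot,v\rangle$ has a unique minimizer on $Z_{AB}$. Indeed, each
exception is normal to a segment in the boundary of the convex hull. So we can
choose a unit vector $v_h\in C_h$ that is not exceptional for any pair with
index $h$. Let $K_h$ be the triangle
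$\{x\in C_h:\langle x,v_h\rangle\leq1\}$. Our spanner is the union of the $k$
graphs $\Del_{K_h}(\cA)$. By Lemma~\ref{lem-planar}, it has at most $3kn$
edges.

We prove $\delta(A,B)\leq t\,d(A,B)$ by induction on $d(A,B)$. Let $c$ minimize
$\langle\cdot,v_h\rangle$ on $Z_{AB}$, let $F$ be the region containing $c$,
and put $\lambda=\langle c-a,v_h\rangle>0$. The triangle $a+\lambda K_h$ meets
the regions other than $A$ only at $c$. Thus $(A,F)$ is an edge, of length at
most $|ac|$.

It remains to make the usual estimate for $\theta$-graphs~\cite{NS}. We have
$|ac|\cos\theta\leq\lambda\leq|ab|$, and the angle $\phi=\angle bac$ is at most
$\theta$. Projecting $c$ on the line $ab$ gives
\[
|cb|\leq\bigl||ab|-|ac|\cos\phi\bigr|+|ac|\sin\phi\leq|ab|-|ac|/t .
\]
The last inequality is immediate if $|ab|\geq|ac|\cos\phi$. Otherwise it
follows from $\cos\phi+\sin\phi\leq\cos\theta+\sin\theta$ and
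$-|ab|\leq|ab|-2|ac|\cos\theta$. In particular $d(F,B)\leq|cb|<d(A,B)$. Either
$F=B$ or the induction hypothesis applies, and
$\delta(A,B)\leq|ac|+t|cb|\leq t|ab|$.

For an arbitrary family, let $n'$ be the number of components of its union.
These components are disjoint regions. Build the spanner for them, and replace
each edge by an edge of the same length between two original regions, one from
each component. Add a spanning forest of the intersection graph, whose $n-n'$
edges have length zero. The result is a $t$-spanner with at most
$3kn'+n-n'\leq3kn$ edges. Finally, $t=1+\theta+O(\theta^2)$, so
$k=\pi/\eps+O(1)$ suffices.
\end{proof}

By Lemma~\ref{lem-lower}(1), the order $n/\eps$ is optimal for $n\geq1/\eps$.
The restriction to the plane is necessary too. Take a graph of girth greater
than $t+1$ with a superlinear number of edges, draw it in $\R^3$ without
crossings, and cut an equal, tiny gap in the middle of each edge. A $t$-spanner
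of the resulting stars must contain every edge of the graph.

We now turn to planar spanners. The next proof combines the quotient argument
of~\cite{BCC} with a passage to the limit.

\begin{theorem}\label{thm-del}
Every finite family of pairwise disjoint regions has a planar $\tau$-spanner.
For each of its edges $(A,B)$, some closed disk or half-plane meets $A$ and $B$
and has no point of any region in its interior.
\end{theorem}
\begin{proof}
For each integer $s\geq1$ and each region $A$, choose a finite sample at
Hausdorff distance less than $1/s$ from $A$, so that all the samples together
are in general position. Let $T_s$ be their Delaunay triangulation. Join two
regions in $H_s$ if an edge of $T_s$ joins their samples. Some graph $H$ equals
$H_s$ for infinitely many $s$, and we consider only these $s$.

A path in $T_s$ projects to a walk in $H$, which contains a path with fewer
than $n$ edges between the same regions. Each of these edges is longer than the
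corresponding edge of $T_s$ by at most $2/s$. Thus
$\delta(A,B)\leq\tau(d(A,B)+2/s)+2n/s$ in $H$. Letting $s\to\infty$ shows that
$H$ is a $\tau$-spanner.

Since $A$ is connected, any two of its sample points are linked by steps of
length less than $2/s$ within its sample. Each step is spanned in $T_s$ by a
path of length less than $2\tau/s$. For large $s$, such a path cannot reach
another sample. So each sample induces a connected subgraph, and $H$ is a
contraction of $T_s$. Hence $H$ is planar.

Each edge $(A,B)$ of $H$ comes from an empty disk through sample points of $A$
and $B$. A subsequence of these disks converges to the required disk or
half-plane.
\end{proof}

With negative weights, the Additively Weighted Delaunay graph of~\cite{BCC} has
unbounded spanning ratio. For collinear sites with equal large tolls it is a
path, and its ratio is close to $n-1$. Another planar graph does work.

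\begin{corollary}\label{cor-planar}
Every weighted point set in the plane has a planar $(4+6\tau)$-spanner. If no
weight is negative, it has a planar $\tau$-spanner.
\end{corollary}
\begin{proof}
Write $a_i(x)=|xp_i|-r_i$, and suppose first that all sites are disks. A disk
that is not maximal can be attached as a leaf to a maximal disk containing it.
So assume that all disks are maximal, that is, $|r_i-r_j|<|p_ip_j|$ for
$i\neq j$. Let $X_i$ be the set of points $x$ of disk $i$ with
$a_i(x)\leq a_j(x)$ for all $j$. These sets cover the union of the disks.

Let $x\in X_i$, $0\leq u<1$ and $y=p_i+u(x-p_i)$. For $j\neq i$,
\[
a_j(y)\geq a_j(x)-|xy|\geq a_i(x)-|xy|=a_i(y).
\]
Equality throughout would give $a_i(x)=a_j(x)$ with $p_i,p_j$ on a common ray
from $x$, and hence $|p_ip_j|=|r_i-r_j|$. So $a_j(y)>a_i(y)$. It follows that
$X_i$ is star-shaped about $p_i$, and that the sets $p_i+u(X_i-p_i)$ are
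pairwise disjoint regions. Apply Theorem~\ref{thm-del} to them along a sequence
$u\to1$. A graph that occurs infinitely often is a planar $\tau$-spanner of the
sets $X_i$.

Sets $X_i$ in the same component of the union are linked by a chain of
intersecting sets, so they are joined by paths of length zero. A closest pair
of points of disks $i$ and $j$ lies in some sets $X_{i'}$ and $X_{j'}$, which
are in the components of $X_i$ and $X_j$ respectively. Hence
$\delta(i,j)\leq\tau\,d(i,j)$. Replacing each $X_i$ by its disk only shortens
the edges. This proves the second claim.

In general, \emph{keep} all disks and scan the negative sites by nondecreasing
toll. For a site $q$, let $\hat q$ minimize $a_c(q)$ over the sites $c$ kept so
far. If it exists and $a_{\hat q}(q)\leq3w(q)$, attach $q$ to it as a leaf.
Otherwise keep $q$ and put $\hat q=q$. Treating the kept negative sites as
points shrinks distances between kept sites by a factor of at most $2$. Indeed,
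a kept $q$ is farther than $3w(q)$ from every disk, and farther than $2w(q)$
from the center of every earlier kept negative site. Take a planar
$\tau$-spanner of these disks and points, and add the leaves.

For every negative $q$ we have $d(q,\hat q)\leq4w(q)$, and $q$ is within
$3w(q)$ of the disk or point $\hat q$. Two negative sites therefore satisfy
\[
\delta(p,q)\leq4w(p)+4w(q)+2\tau\bigl(3w(p)+|pq|+3w(q)\bigr)
\leq(4+6\tau)\,d(p,q).
\]
For a leaf $q$ and a disk $j$ we have $a_{\hat q}(q)\leq a_j(q)$. So
$d(q,\hat q)\leq d(q,j)$, and the disk or point $\hat q$ is within
$2a_j(q)^+\leq2\,d(q,j)$ of $j$. This gives ratio $1+4\tau$. All remaining
pairs consist of kept sites and have ratio at most $2\tau$.
\end{proof}

\section{Conclusion}\label{sec-concl}

We determined the optimal size of spanners of additively weighted point sets,
up to a factor that depends only on the dimension, for all real weights and all
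spanning ratios. We also showed that balls have the same optimal leading
constant as points, and that $O(n/\eps)$ edges suffice for connected regions of
any shape in the plane.

Several questions remain. We did not determine the common leading constant for
points and disks; it is at most $\pi$. We do not know whether general regions,
for which our constant is $3\pi$, need more edges than points. The ratio
$4+6\tau$ of Corollary~\ref{cor-planar} is probably not optimal. Finally, the
spanners of Theorem~\ref{thm-main} can be built in polynomial time directly
from their definitions, but we have not tried to optimize the running time.

\end{document}
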